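# Inference of long-memory time series under local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local differential privacy, each observation is randomized by its holder before the analyst sees it. For smooth spectral densities, privacy at a small level $\alpha$ is known to reduce the sample size $n$ to $n\alpha^4$. We determine the cost of privacy for the Hurst parameter $H\ne3/4$ of a Gaussian long-memory series, allowing arbitrary interaction between the analyst and the holders. The effective sample size is of order $n\alpha^4$ if $1/2<H<3/4$, and of the larger order $n\alpha^{2/(2H-1)}\log^2(1/\alpha)$ if $3/4<H<1$. In the second case we also find the exact asymptotic minimax constant. It is attained without interaction, by releasing randomized signs and aggregating them over time. The lower bound rests on a sharp comparison between any private protocol and observation in Gaussian white noise.

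*Keywords:* Fisher information; fractional Gaussian noise; Hurst parameter; local differential privacy; minimax risk; temporal aggregation

## 1. Introduction

The successive values of a time series are often held by different parties who do not trust the analyst, for example, customers reporting their waiting times. Local differential privacy requires that each party release only randomized messages, whose probabilities change by at most a factor $e^\alpha$ when its value changes. For independent data and small $\alpha$, this typically replaces the sample size $n$ by $n\alpha^2$; see Duchi, Jordan and Wainwright [7]. Barnes, Chen and Özgür [3] bounded the Fisher information in that setting, also under interaction. Kalinin and Steinberger [12] showed that randomized signs are efficient for a Gaussian mean.

Dependence is more costly to learn, because no single party observes it. Kroll [13] estimated smooth spectral densities with effective sample size $n\alpha^4$, up to logarithms. Issartel and Roueff [10] obtained matching upper and lower bounds for Gaussian series, and Butucea, Klockmann and Krivobokova [4] studied sequentially interactive mechanisms. These results concern bounded spectral densities. They exclude long memory, for which the spectral density has a pole at the origin. To our knowledge, not even the rate of convergence is known for private estimation of the memory parameter.

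We solve this problem for a class of models that includes fractional Gaussian noise and fractionally integrated noise. We first bound the information in any private protocol, including the fully interactive ones of Joseph, Mao, Neel and Roth [11], which may question a party many times. We then construct an estimator that attains the bound, with the exact constant when $H>3/4$. The change of regime at $3/4$ has a counterpart for Gaussian signals in additive Gaussian noise, found by Sabel and Schmidt-Hieber [14]. In our problem the channel is nonlinear and adaptive, and it must itself be optimized.

Section 2 describes the models and the protocols. Section 3 gives the information bound, and Section 4 gives the estimator and the minimax risk. Section 5 states what remains open. The proofs are in the Appendix.

## 2. Long-memory models and private protocols

Let $\{X_i\}$ be a stationary Gaussian sequence with mean 0, variance 1, correlations $\rho_H(k)$ and spectral density $f_H$, where $1/2<H<1$. Put $\beta=2H-1$. A dot denotes differentiation in $H$, and $\int$ without limits stands for $(2\pi)^{-1}\int_{-\pi}^{\pi}\cdots d\lambda$, so that $\int f_H=1$. We often drop the subscript $H$.

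The basic example is fractional Gaussian noise, with correlations and spectral density
$$
\rho^\circ_H(k)=\tfrac12\big(|k+1|^{2H}-2|k|^{2H}+|k-1|^{2H}\big),\qquad
f^\circ_H(\lambda)=4c_H\sin^2(\lambda/2)\sum_{k\in\mathbb Z}|\lambda+2\pi k|^{-2H-1},
$$
where $c_H=\Gamma(2H+1)\sin\pi H$. More generally, we assume the following, locally uniformly in $H$.

**(C1)** $f_H(\lambda)=|\lambda|^{-\beta}L(H,\lambda)$, where $L$ is positive and continuously differentiable on $(1/2,1)\times[-\pi,\pi]$. We put $b_H=L(H,0)/c_H$.

**(C2)** As $k\to\infty$, $\rho_H(k)\sim b_HH\beta k^{\beta-1}$ and $\dot\rho_H(k)\sim2\rho_H(k)\log k$. Moreover, $\rho_H$ extends analytically to $\operatorname{Re}z\ge2$, where it is $O(|z|^{\beta-1})$.

**(C3)** $\dot\rho_H(1)>0$.

Fractional Gaussian noise satisfies these conditions. So does the standardized ARFIMA$(0,d,0)$ process with $d=H-1/2$, by Stirling's formula applied to
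$$\rho_H(k)=\frac{\Gamma(1-d)\Gamma(k+d)}{\Gamma(d)\Gamma(k+1-d)}.$$

Party $i$ holds $X_i$, for $i=1,\dots,n$. A *protocol* has an arbitrary finite number of rounds. In each round the previous messages determine which party speaks. That party draws its message from a density, with respect to a fixed $\sigma$-finite measure, that depends on its own value and on the previous messages. Collecting the factors of each party, we can write the density of the whole transcript $Z$ as
$$
p(z\mid x)=\prod_{i=1}^nq_i(z,x_i).\tag{1}
$$
This is the familiar rectangle property of communication protocols. The protocol is *$\alpha$-private* if $p(z\mid x)\le e^\alpha p(z\mid x')$ for all $z$ whenever $x$ and $x'$ differ in one coordinate. Any randomization by the analyst is included in $Z$.

Throughout, $\mathcal H$ is a nondegenerate compact interval contained in $(1/2,3/4)$ or in $(3/4,1)$. We let $n\to\infty$ and $\alpha=\alpha_n\to0$ in such a way that
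$$
n\alpha^{\min(4,\,2/\beta)}\to\infty\qquad\text{for every }H\in\mathcal H.\tag{2}
$$
In particular, $\alpha$ may tend to zero arbitrarily slowly.

## 3. Information in privatized long-memory series

Define
$$
\kappa=\tanh(\alpha/2),\qquad \varepsilon=\frac{2\kappa^2}{\pi}\sim\frac{\alpha^2}{2\pi},\qquad \lambda_*=\{\varepsilon L(H,0)\}^{1/\beta}.
$$
Near the frequency $\lambda_*$, the spectral density crosses the level $1/\varepsilon$. For $H>3/4$ let
$$
\Omega_H=\frac1\pi\int_0^\infty\frac{du}{(1+u^\beta)^2}=\frac{\Gamma(1/\beta)\Gamma(2-1/\beta)}{\pi\beta}.
$$
The information per observation is measured by
$$
J_H=\begin{cases}\alpha^4,&1/2<H<3/4,\\[2pt] 2\,\Omega_H\,\lambda_*\log^2\lambda_*,&3/4<H<1.\end{cases}
$$

**Theorem 1.** *Let $\mathcal I_n(H)$ be the Fisher information about $H$ in the transcript. The following bounds hold uniformly over $H\in\mathcal H$ and all $\alpha$-private protocols.*

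*(a) If $\mathcal H\subset(1/2,3/4)$, then $\mathcal I_n(H)=O(nJ_H)$.*

*(b) If $\mathcal H\subset(3/4,1)$, then $\mathcal I_n(H)\le(1+o(1))\,nJ_H$.*

**Remark 1.** In case (b), $J_H\sim\frac12\int\{\dot f/(f+1/\varepsilon)\}^2$. This is the Whittle information of the series observed in white noise of variance $1/\varepsilon$. Its order is $\alpha^{2/(2H-1)}\log^2(1/\alpha)$, so the exponent falls from 4 to 2 as $H$ increases from $3/4$ to 1.

**Remark 2.** For short-memory series, rates depending on $n\alpha^2$ are reported for interactive mechanisms in [4]. Part (a) rules out such a gain in the present models.

## 4. Aggregation estimator and its large sample properties

Each party releases one bit, by the randomized response of Warner [16]:
$$
Z_i=\xi_i\operatorname{sgn}X_i,\qquad P(\xi_i=1)=1-P(\xi_i=-1)=\frac{e^\alpha}{1+e^\alpha}.\tag{3}
$$
The $\xi_i$ are independent of each other and of the series. This protocol is $\alpha$-private, and $EZ_iZ_j=\varepsilon\arcsin\rho_H(i-j)$ for $i\ne j$.

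If $\mathcal H\subset(1/2,3/4)$, let $\hat H\in\mathcal H$ be the value for which $\varepsilon\arcsin\rho_H(1)$ is closest to the average of $Z_iZ_{i+1}$.

Now let $\mathcal H\subset(3/4,1)$. For an aggregation size $m$, form
$$
V_T=m^{-1/2}\sum_{i=m(T-1)+1}^{mT}Z_i .
$$
Aggregates of fractionally integrated series approach fractional Gaussian noise with the same memory parameter; see Tsai and Chan [15] and Chan and Tsai [5]. The $V_T$ approach that process plus white noise, with signal-to-noise ratio $\varepsilon b_Hm^\beta$.

Fix an integer $\nu$ with $(2\nu+1)(1-\beta)\ge2$ on a neighborhood of $\mathcal H$. Take weights $a=(a_0,\dots,a_{k_0})$ with $k_0\ge2\nu$ and $\sum a_k=0$, and define
$$
F_T=\sum_{k=0}^{k_0}a_kV_TV_{T+k},\qquad U_{j,T}=\prod_{k=1}^{2j}\frac{V_{T+k}}{\kappa\sqrt m},\quad j=1,\dots,\nu.
$$
Let $\bar F$ and $\bar U_j$ be their averages over $1\le T\le N=\lfloor n/m\rfloor-k_0$. Write $E_{h,\mu}$ for expectation when the parameter is $h$ and every $X_i$ is replaced by $X_i+\mu$, and put $E_h=E_{h,0}$. Let $\theta_1(h),\dots,\theta_\nu(h)$ solve the linear system
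$$
\frac{\partial^{2l}}{\partial\mu^{2l}}E_{h,\mu}\Big\{F_1-\sum_j\theta_j(h)U_{j,1}\Big\}\Big|_{\mu=0}=0,\qquad l=1,\dots,\nu.\tag{4}
$$
The estimating function is
$$
\Psi_n(h)=\bar F-E_hF_1-\sum_j\theta_j(h)\,(\bar U_j-E_hU_{j,1}).\tag{5}
$$

It remains to choose $m$ and $a$. With $\hat a(\lambda)=\sum a_k\cos k\lambda$, put
$$
e(H,w,a)=\Omega_H(c_Hw)^{1/\beta}\,\frac{\int\hat a^2(1+wf_H^\circ)^2}{\big(w\int\hat af_H^\circ\big)^2}.
$$
Fix $\eta>0$. Section A.3 provides a number $\delta>0$ and a rule, taking finitely many values, that assigns a pair $(w,a)$ to each $H^*$ near $\mathcal H$. The pair satisfies
$$
\int\hat af^\circ_H>0\quad\text{and}\quad e(H,w',a)\le1+\eta\qquad\text{whenever }|H-H^*|\le\delta,\ |\log(w'/w)|\le5\delta.\tag{6}
$$
Put $\Delta=\delta/\log(1/\varepsilon)$, and let $\beta_0$ be the smallest value of $\beta$ on $\mathcal H$. The estimator is computed in three steps.

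1. Aggregate with size $m_0=\lceil\varepsilon^{-1/\beta_0}\rceil$. Let $\tilde H\in\mathcal H$ make $1+\varepsilon b_Hm_0^\beta$ closest to the average of $V_T^2$.
2. Round $\tilde H$ to the nearest point $H^*$ of a grid with mesh $\Delta$ and an independent uniform offset. Take the pair $(w,a)$ assigned to $H^*$, and set $m=\lceil\{w/(\varepsilon b_{H^*})\}^{1/(2H^*-1)}\rceil$.
3. Let $\hat H$ be the smallest zero of $\Psi_n$ in $[H^*-2\Delta,H^*+2\Delta]$. If there is none, let $\hat H=H^*$.

**Theorem 2.** *Suppose that the data are released by (3).*

*(a) If $\mathcal H\subset(1/2,3/4)$, then $\sup_{H\in\mathcal H}nJ_HE_H(\hat H-H)^2=O(1)$.*

*(b) If $\mathcal H\subset(3/4,1)$, then for every $\tau>0$,*
$$
\limsup_{n\to\infty}\ \sup_{H\in\mathcal H}E_H\min\{nJ_H(\hat H-H)^2,\tau\}\le1+\eta .
$$

Define the minimax risk
$$
\mathcal R_n(\tau)=\inf\ \sup_{H\in\mathcal H}E_H\min\{nJ_H(\hat H-H)^2,\tau\},
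$$
where the infimum is over all $\alpha$-private protocols and all estimators.

**Theorem 3.** *(a) If $\mathcal H\subset(1/2,3/4)$, then*
$$0<\lim_{\tau\to\infty}\liminf_{n\to\infty}\mathcal R_n(\tau)\le\lim_{\tau\to\infty}\limsup_{n\to\infty}\mathcal R_n(\tau)<\infty .$$

*(b) If $\mathcal H\subset(3/4,1)$, then both limits equal 1.*

**Remark 3.** Protocol (3) is unchanged if the series is rescaled. Theorem 3 therefore remains true when the variance is unknown.

**Remark 4.** Slow oscillations of the series act locally as a shift $\mu$, which alters the correlations of the signs. For nonlinear functions of a long-memory series, such effects can slow the convergence of quadratic estimators; see Giraitis and Taqqu [9]. The correction (4) removes them. This is why (2) needs no upper bound on $n$ in terms of $\alpha$.

## 5. Concluding remarks

We have determined the cost of local privacy for the Hurst parameter on both sides of $3/4$. Above $3/4$, one randomized bit per party is asymptotically as good as any interactive protocol, including the constant. Below $3/4$, we have identified the order of the risk but not its constant. The boundary point $H=3/4$ is not covered. Neither are models with seasonal poles or with an unknown short-memory component.

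## Appendix: Proofs

Constants $C$ never depend on $n$, $\alpha$ or the protocol, and they are locally uniform in $H$. We write $T_n(g)$ for the $n\times n$ Toeplitz matrix with symbol $g$, and $\preceq$ for the order of symmetric matrices.

### A.1. Proof of Theorem 1

We first bound the information that a protocol carries about a shift of its input.

Partition $\{1,\dots,n\}$ into blocks of size at most $\ell$. Let $W$ be a centered Gaussian vector whose blocks are independent, with $\operatorname{Cov}W\succeq cI$ and $\sigma_i^2=\operatorname{Var}W_i\le1$. For $s\in\mathbb R^n$ put
$$
p_s(z)=Ep(z\mid s+W),\qquad M_i=\frac{\partial_ip_s(Z)}{p_s(Z)},\qquad N_{ij}=\frac{\partial_i\partial_jp_s(Z)}{p_s(Z)},
$$
where $\partial_i=\partial/\partial s_i$. Fix $\eta>0$ and let $d_i=(1+\eta)\varepsilon/\sigma_i^2$.

**Lemma 1.** *Let $\alpha\le\alpha_0(\ell,c,\eta)$ and let $Z$ have density $p_s$. Then $M_i$ and $N_{ij}$ have mean zero, and the following hold for symmetric matrices $A$.*

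*(i) If $A$ vanishes on the diagonal blocks, then for every $u\in\mathbb R^n$,*
$$
E\Big(u'M+\tfrac12\sum A_{ij}N_{ij}\Big)^2\le\sum d_iu_i^2+\tfrac12\sum d_id_jA_{ij}^2 .
$$

*(ii) If $A$ vanishes off the diagonal blocks, then, with $C=C(\ell,c)$,*
$$
E\Big(\sum A_{ij}N_{ij}\Big)^2\le C\varepsilon\sum_iA_{ii}^2+C\varepsilon^2\sum_{i\ne j}A_{ij}^2 .
$$

*Proof.* For a block $B$ and a finite signed measure $\pi_B$ on $\mathbb R^B$, let
$$
\Lambda(\pi_B)=\frac{\int_{\mathbb R^B}\prod_{i\in B}q_i(Z,x_i)\,\pi_B(dx)}{E_W\prod_{i\in B}q_i(Z,s_i+W_i)} .
$$
For any collection of distinct blocks,
$$
E\prod_B\Lambda(\pi_B)=\prod_B\pi_B(\mathbb R^B).\tag{7}
$$
Indeed, let $\pi$ be the product of the $\pi_B$ and of the laws of $s+W$ on the remaining blocks. By (1), the product on the left equals $p_s(Z)^{-1}\int_{\mathbb R^n}p(Z\mid x)\pi(dx)$. The densities $p(\cdot\mid x)$ have a common support and integrate to one, which gives (7).

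For $i,j\in B$, both $M_i$ and $N_{ij}$ are of the form $\Lambda(\pi_B)$, where $\pi_B$ is a derivative of a Gaussian density and so has mass zero. For $i,j$ in different blocks, $N_{ij}=M_iM_j$. Hence all the means vanish.

By privacy, $q_i(Z,\cdot)$ is a positive multiple of $1+\kappa\phi_i$ for some function with $|\phi_i|\le1$. Put
$$
m_i=\partial_iE_W\phi_i(s_i+W_i)=\sigma_i^{-2}E_W\{W_i\phi_i(s_i+W_i)\}.
$$
Then $m_i^2\le2/(\pi\sigma_i^2)$, so $\kappa^2m_i^2\le\varepsilon/\sigma_i^2$. Expand $E_W\prod_{i\in B}(1+\kappa\phi_i)$ over subsets of $B$. The Gaussian expectations have bounded first and second derivatives, and $\partial_i$ annihilates the terms that do not involve $i$. Thus, for distinct $i,j\in B$,
$$
M_i=\kappa m_i+O(\kappa^2),\qquad N_{ii}=O(\kappa),\qquad N_{ij}=O(\kappa^2).
$$
By (7), the sums $\sum_{i,j\in B}A_{ij}N_{ij}$ over different blocks are orthogonal. This proves (ii).

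For (i), define a matrix $P^B$ as follows. Its diagonal entries are $d_i$. For $i\ne j$, let $P^B_{ij}=\Lambda(\pi_B)$, where $\pi_B$ is obtained by applying $\partial_i\partial_j$ to the product of the *marginal* densities of $s_k+W_k$, $k\in B$. Every entry is then of the form $\Lambda(\pi_B)$, with mass $d_i1_{\{i=j\}}$. Off the diagonal, $P^B_{ij}=\kappa^2m_im_j+O(\kappa^3)$. Since $d_i-\kappa^2m_i^2\ge\eta\varepsilon$, for small $\alpha$ we have
$$
P^B-M_BM_B'=\operatorname{diag}(d_i-\kappa^2m_i^2)+O(\kappa^3)\succeq0 .
$$

Given $Z$, draw independent Gaussian vectors $Y_B$ with means $M_B$ and second-moment matrices $P^B$. The function $Q(y)=u'y+\frac12y'Ay$ is affine in each block. Hence $E\{Q(Y)\mid Z\}=Q(M)$, and $EQ(M)^2\le EQ(Y)^2$.

Every monomial of $Q(Y)^2$ has degree at most two in each block. Its conditional expectation is therefore a product, over distinct blocks, of factors $M_i$ or $P^B_{ij}$. By (7), its expectation is the same as if the $Y_i$ were independent and centered with variances $d_i$. This gives (i). ∎

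**Lemma 2.** *Let $g>0$ and $h$ be real even functions with $g$, $1/g$ and $h^2/g$ integrable. Let $\mathsf F_n$ be the Fejér kernel, normalized by $\int\mathsf F_n=1$. Then*
$$
\operatorname{tr}\{T_n(g)^{-1}T_n(h)\}^2\le n\int\frac{h^2}{g}\Big(\mathsf F_n*\frac1g\Big).
$$

*Proof.* The matrix symbol with rows $(g,h)$ and $(h,h^2/g)$ is nonnegative definite. Taking a Schur complement gives $T_n(h)T_n(g)^{-1}T_n(h)\preceq T_n(h^2/g)$. The case $h=1$ gives $T_n(g)^{-1}\preceq T_n(1/g)$. The trace is thus at most $\operatorname{tr}\{T_n(h^2/g)T_n(1/g)\}$, which equals the right side. ∎

We now prove the theorem. By compactness it suffices to work, for each $\eta\in(0,1/10)$, in a neighborhood of a given $H_0$.

Let $\Sigma=T_n(f)$. For symmetric $G$, let $\mathsf s_G(Z)$ be the score at $t=0$ when $X$ has covariance $\Sigma+tG$. It is linear in $G$, and $\mathcal I_n(H)=E\mathsf s^2_{T_n(\dot f)}$. Differentiation under the integral sign is justified throughout by $p(z\mid x)\le e^{n\alpha}p(z\mid0)$.

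*Step 1: the lowest frequencies.* By (C1), $\dot f/f=2\log(1/|\lambda|)+O(1)$. Write $\dot f=h+h_0$, where $h_0=\dot f\,1_{\{|\lambda|\le\varepsilon^k\}}$. Choose the constant $k$ so large that $\int h_0^2/f\le C\varepsilon^3$.

The transcript carries no more information than $X$, and $1/f$ is bounded. So Lemma 2 gives
$$
E\mathsf s^2_{T_n(h_0)}\le\tfrac12\operatorname{tr}\{\Sigma^{-1}T_n(h_0)\}^2\le Cn\varepsilon^3=o(nJ_H).
$$
It remains to treat $G=T_n(h)$. Since $\int\dot f=0$, we have
$$
|G_{ij}|\le C,\qquad|G_{ii}|\le C\varepsilon,\qquad|h|\le Cf\log(1/\varepsilon),\qquad\int h^2/f\le C.\tag{8}
$$

*Step 2: independent blocks.* Truncate $f_{H_0}$ at a high level, subtract a small constant, and approximate the result uniformly by a positive cosine polynomial. By the Fejér–Riesz theorem, this produces $c>0$ and a real polynomial $\vartheta$, of degree $q$ say, such that $f_1=c+|\vartheta(e^{i\lambda})|^2$ satisfies
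$$\int f_1\ge1-\eta,\qquad\gamma:=f_H-f_1\ge c$$
for all $H$ near $H_0$. As $f_1$ is bounded, $f/C\le\gamma\le f$.

Thus $X$ is the sum of three independent Gaussian series: a series $S$ with spectral density $\gamma$, white noise of variance $c$, and a moving average of order $q$. Put $\Sigma_S=T_n(\gamma)$.

Cut the integers into consecutive blocks of length $\ell$, which can be done with $\ell$ different offsets. Let $W$ consist of the white noise and of the contributions of those innovations of the moving average that affect only one block. Then $X=S+\tilde W+W$ with independent terms, and Lemma 1 applies to $W$.

We have $\sigma_i^2\ge1-\eta$ unless $i$ is within distance $q$ of the end of a block, and always $\sigma_i^2\ge c$. Fix $\ell$ so large that, on averaging over the offsets,
$$
\operatorname{ave}d_i\le(1+3\eta)\varepsilon,\qquad\operatorname{ave}d_id_j\le(1+3\eta)^2\varepsilon^2\qquad\text{for all }i,j.\tag{9}
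$$

*Step 3: a representation of the score.* Put
$$
D=(I+\varepsilon\Sigma_S)^{-1},\qquad K=I-D,\qquad\zeta=K\Sigma_S^{-1}S,\qquad\Xi=\operatorname{Cov}\zeta=\varepsilon KD,\qquad A=DGD.
$$
By the heat equation, the derivative of the transcript density in the direction $G$ is $\frac12E\operatorname{tr}\{G\nabla^2p_s(z)\}$, with $s=S+\tilde W$.

Insert $G=(K+D)G(K+D)$. Apply the Gaussian identity $E\{K\nabla\varphi(S)\}=E\{\zeta\varphi(S)\}$ to each derivative that carries a factor $K$. This gives $\mathsf s_G=E(\mathcal U\mid Z)$, where
$$
\mathcal U=\tfrac12\{\zeta'G\zeta-\operatorname{tr}(G\Xi)\}+\zeta'GDM+\tfrac12\sum A_{ij}N_{ij}
$$
and $M$, $N_{ij}$ are evaluated at $s=S+\tilde W$.

Let $\mathcal U_2$ be the part of the last term with $i,j$ in the same block, and let $\mathcal U_1=\mathcal U-\mathcal U_2$. Conditioning on $(S,\tilde W)$ and using Lemma 1(i), we obtain
$$
E\mathcal U_1^2\le\tfrac12\operatorname{tr}(G\Xi)^2+\sum d_i(DG\Xi GD)_{ii}+\tfrac12\sum d_id_jA_{ij}^2 .
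$$
Only the $d_i$ on the right depend on the offset. Since $\Xi+\varepsilon D^2=\varepsilon D$, (9) yields
$$
\operatorname{ave}E\mathcal U_1^2\le\tfrac12(1+3\eta)^2\operatorname{tr}(\varepsilon DG)^2 .
$$
Put $g=f+1/\varepsilon$. Then $\varepsilon D=T_n(\gamma+1/\varepsilon)^{-1}\preceq(1+C\varepsilon)T_n(g)^{-1}$. The map $P\mapsto\operatorname{tr}(PG)^2$ is increasing on nonnegative definite matrices. By Lemma 2, therefore, some offset satisfies
$$
E\mathcal U_1^2\le(1+3\eta)^2(1+C\varepsilon)\,\frac n2\int\frac{\dot f^2}{g}\Big(\mathsf F_n*\frac1g\Big).\tag{10}
$$

*Step 4: the diagonal blocks.* Let $e_i$ be the coordinate vectors and put $u_i=Ke_i$. Then $u_i'\Sigma_Su_i\le(\Sigma_SK)_{ii}$. The right side is the variance of the conditional mean of $S_i$ when $S_1,\dots,S_n$ are observed in Gaussian white noise of variance $1/\varepsilon$. Observing the whole bilateral sequence can only increase this variance. Hence
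$$
u_i'\Sigma_Su_i\le\int\frac{\varepsilon\gamma^2}{1+\varepsilon\gamma}\le v:=\int\frac{\varepsilon f^2}{1+\varepsilon f}.
$$
Here $\varepsilon v\asymp\varepsilon^2$ in case (a), and $\varepsilon v\asymp\lambda_*$ in case (b). In both cases $v$ is at most a constant times a positive power of $\varepsilon$.

By (8) and the Cauchy–Schwarz inequality in the frequency domain,
$$
|e_i'Gu_j|\le Cv^{1/2},\qquad|u_i'Gu_j|\le Cv\log(1/\varepsilon)\le Cv^{1/2}.
$$
So $A_{ij}=G_{ij}+O(v^{1/2})$, and Lemma 1(ii) gives
$$
E\mathcal U_2^2\le Cn(\varepsilon v+\varepsilon^2).\tag{11}
$$

*Step 5: evaluation.* In case (a), $\int\dot f^2<\infty$ and $1/g\le\varepsilon$. Both (10) and (11) are then $O(n\varepsilon^2)$, as required.

In case (b), (11) is $O(n\lambda_*)=o(nJ_H)$. The function $1/f$ is Hölder continuous of order $\beta$ on the circle, and $1/g$ is a 1-Lipschitz function of $1/f$. Hence $\mathsf F_n*(1/g)\le1/g+Cn^{-\beta}$. Substitute $\lambda=\lambda_*u$ and use dominated convergence, which applies because $1/2<\beta<1$. This gives
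$$
\int\frac{\dot f^2}{g^2}\sim4\Omega_H\lambda_*\log^2\lambda_*=2J_H,\qquad\int\frac{\dot f^2}{g}=O(\lambda_*^{1-\beta}\log^2\lambda_*).
$$
By (2), $n\lambda_*\to\infty$. So (10) is at most $(1+3\eta)^2(1+o(1))nJ_H$. Finally, $\|\mathsf s_G\|_2\le\|\mathcal U_1\|_2+\|\mathcal U_2\|_2$, and $\eta$ is arbitrary. ∎

### A.2. Covariances and aggregates

Part (i) of the next lemma is an inequality of the type of Arcones [1], made uniform in the window length. Related bounds on the canonical correlations of long-memory blocks are due to Bai and Taqqu [2]. Part (ii) is the reason for the correction (4).

**Lemma 3.** *Let $r$ be a bounded function on $\mathbb R^\ell$. Put $r_{(s)}=r(X_{s+1},\dots,X_{s+\ell})$ and $k=s/\ell$ for $s\ge0$. The following bounds hold with $C$ independent of $\ell$ and $r$.*

*(i) If $r$ is even, then $|\operatorname{Cov}(r_{(0)},r_{(s)})|\le C(1+k)^{2\beta-2}\operatorname{Var}r_{(0)}$.*

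*(ii) Let $(p+1)(1-\beta)\ge2$. If the derivatives of $\mu\mapsto Er(X_1+\mu,\dots,X_\ell+\mu)$ of orders $1,\dots,p$ vanish at 0, then*
$$|\operatorname{Cov}(r_{(0)},r_{(s)})|\le C(1+k)^{\beta-2}\operatorname{Var}r_{(0)}.$$

*Proof.* We may assume $k\ge8$. Write $X(u)=\sum_{i\le\ell}u_iX_i$, and note that
$$1/f\le C\ell^{-\beta}\big(1+\ell^2|1-e^{i\lambda}|^2\big).$$
For any finitely supported sequence $\psi$, Parseval's identity and the Cauchy–Schwarz inequality therefore give
$$
\Big|\sum u_i\psi_i\Big|^2\le C\ell^{-\beta}\|X(u)\|_2^2\sum_i\{\psi_i^2+\ell^2(\psi_{i+1}-\psi_i)^2\}.
$$
Take $\psi_i=(i/\ell)^t$ on the window, where $t\ge0$ is an integer, and let it decrease linearly to zero over $\ell$ steps on either side. Then
$$
\Big|\sum u_i(i/\ell)^t\Big|\le C(1+t)\ell^{(1-\beta)/2}\|X(u)\|_2.\tag{12}
$$
By (C2) and Cauchy's estimate on a polydisc of radius $k/4$,
$$
\rho(s+j-i)=\sum_{t,t'\ge0}C_{tt'}(i/\ell)^t(j/\ell)^{t'},\qquad|C_{tt'}|\le Cs^{\beta-1}(4/k)^{t+t'}.\tag{13}
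$$

Identify the linear spans of the two windows by the shift. Their cross-covariance is then an operator $\Theta$ with $\|\Theta\|\le1$. Let $y$ be the element of the span with $\operatorname{Cov}(y,X_i)=1$ for $1\le i\le\ell$, and put $\Theta_0=\rho(s)\,y\otimes y$. This operator corresponds to the constant term of (13). By (12) and (13),
$$
\|\Theta_0\|\le Ck^{\beta-1},\qquad\|\Theta-\Theta_0\|\le Ck^{\beta-2}.
$$
If $r_j$ are the Wiener chaos kernels of $r_{(0)}$, then
$$
\operatorname{Var}r_{(0)}=\sum_{j\ge1}j!\,\|r_j\|^2,\qquad\operatorname{Cov}(r_{(0)},r_{(s)})=\sum_{j\ge1}j!\,\langle r_j,\Theta^{\otimes j}r_j\rangle .
$$
For even $r$ we have $r_1=0$, and (i) follows.

By the Cameron–Martin formula, the $j$th derivative in (ii) equals $j!\langle r_j,y^{\otimes j}\rangle$. For $j\le p$ we may thus replace $\Theta^{\otimes j}$ by $\Theta^{\otimes j}-\Theta_0^{\otimes j}$, which has norm $O(k^{\beta-2})$. For $j>p$, we have $\|\Theta\|^j\le\|\Theta\|^{p+1}\le Ck^{-2}$. This proves (ii). ∎

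**Lemma 4.** *Let $m\to\infty$ and $\alpha\to0$, let $H$ vary in a compact subset of $(1/2,1)$, and put $w(H)=\varepsilon b_Hm^\beta$.*

*(i) $EV_T^2\sim1+w(H)$, and $EV_T^{2p}\le C_p\{1+w(H)\}^p$ for every integer $p\ge1$.*

*(ii) For fixed $k$, $\partial_HE_H(V_1V_{1+k})=2w(H)\{\rho^\circ_H(k)+o(1)\}\log m$.*

*(iii) If $H\to H_\infty$ and $w(H)\to w'<\infty$, then all joint moments of $\{V_T\}$ converge to those of the centered Gaussian series with spectral density $1+w'f^\circ_{H_\infty}$.*

*Proof.* Let $i$ and $j$ range over the first and the $(1+k)$th aggregation intervals. By (C2) and Riemann summation,
$$
\frac1m\sum_{i,j}\rho(i-j)=b_Hm^\beta\{\rho^\circ(k)+o(1)\},\qquad\frac1m\sum_{i,j}\dot\rho(i-j)=2b_Hm^\beta\{\rho^\circ(k)+o(1)\}\log m.
$$
The same normalized sums of $|\rho|^3$ and of $\rho^2|\dot\rho|$ are $o(m^\beta)$ and $o(m^\beta\log m)$. Also, $|\rho(k)|$ is bounded away from 1 for $k\ne0$. The arcsine formula now gives (ii) and the first part of (i).

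Put $Y_i=\operatorname{sgn}X_i$, and write
$$
V_T=\kappa m^{-1/2}\sum Y_i+m^{-1/2}\sum(\xi_i-\kappa)Y_i.
$$
Given $X$, the second sum has independent, centered and bounded terms of variance $1-\kappa^2$. The second terms thus have bounded moments, and they converge in law to standard white noise independent of $X$.

In the first term, replacing $Y_i$ by $(2/\pi)^{1/2}X_i$ causes an error of variance $\varepsilon m^{-1}\sum(\arcsin\rho-\rho)=o(w(H))$. This proves convergence in law in (iii).

For the moments we use the Gaussian Hölder inequality of Chen, Dafnis and Paouris [6]. It states that if jointly Gaussian standard variables $X_i$ have covariance matrix at most $\varrho I$, then
$$E\prod\varphi_i(X_i)\le\prod\{E\varphi_i(X_i)^\varrho\}^{1/\varrho}$$
for nonnegative functions $\varphi_i$. Here we may take $\varrho=Cm^\beta$, and we obtain $E\exp(t\sum Y_i)\le\exp(m\varrho t^2/2)$. This completes (i), and (iii) follows by uniform integrability. ∎

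### A.3. Proof of Theorem 2

*Part (a).* For $|i-j|\ge2$, Lemma 3(i) with $\ell=2$ gives
$$|\operatorname{Cov}(Z_iZ_{i+1},Z_jZ_{j+1})|\le C|i-j|^{2\beta-2}.$$
This is summable because $\beta<1/2$. The average of $Z_iZ_{i+1}$ thus has variance $O(1/n)$. By (C3), its mean has derivative at least $\varepsilon/C$ on $\mathcal H$. Hence $E(\hat H-H)^2\le C/(n\varepsilon^2)$.

*Part (b).* We proceed in five steps.

*Step 1: the rule (6).* Fix $H$ and put $g=1+wf^\circ$. For the function $\hat a=f^\circ/g^2$, the formula for $e$ takes the value
$$\frac{\Omega_H(c_Hw)^{1/\beta}}{\int(wf^\circ/g)^2},$$
which tends to 1 as $w\to0$.

The function $(1-\cos\lambda)^2g^2$ is integrable. So the products of $1-\cos\lambda$ with cosine polynomials are dense among the even functions in $L^2(g^2d\lambda)$. Moreover, $\int\hat af^\circ$ is the inner product of $\hat a$ with $f^\circ/g^2$ in that space. Hence there are $w>0$ and a finite sequence $a$ with $\sum a_k=0$, $\int\hat af^\circ>0$ and $e(H,w,a)<1+\eta$.

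For fixed $a$, these quantities are continuous in $(H,w)$. A finite cover of $\mathcal H$ now gives the rule and $\delta$.

*Step 2: the pilot estimator.* For the aggregation size $m_0$, we have $n/m_0\to\infty$ by (2), and $w(H)$ is bounded away from zero. Given $X$, statistics of disjoint windows are independent. Their covariance is therefore that of their conditional means.

Lemmas 3(i) and 4(i) now show that the average of $V_T^2$ is $1+w(H)(1+o_P(1))$. Since $\partial_H\log w(H)\sim2\log m_0$, it follows that $\tilde H-H=o_P(\Delta)$ uniformly on $\mathcal H$.

The offset of the grid is uniform and independent of the data. So $\tilde H$ and $H$ are rounded to the same point with probability tending to one. The loss is bounded, and we may condition on the offset. We may therefore treat $H^*$ as nonrandom, with $|H^*-H|\le\Delta$.

For the resulting $m$, we have $|\log\{w(H)/w\}|\le4\delta+o(1)$ and $N\sim n/m\to\infty$. It suffices to consider sequences along which $(w,a)$ is constant, $H\to H_\infty$ and $w(H)\to w'$. By (6), $e(H_\infty,w',a)\le1+\eta$. Below, $h$ ranges over the search interval, on which $w(h)\asymp1$.

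*Step 3: the correction.* For distinct indices $i_1,\dots,i_p$, consider $E\prod_k\operatorname{sgn}(X_{i_k}+\mu)$. It is a smooth function of $\mu$ and of the correlation matrix of these variables. That matrix has eigenvalues at least $\inf f>0$, so it stays in a compact convex set of positive definite matrices containing $I$.

Let $\Phi$ be the standard normal distribution function. Each $\mu$-derivative of the expectation at 0 therefore differs from that of $\{2\Phi(\mu)-1\}^p$ by $O(\sum_{k<l}|\rho(i_k-i_l)|)$. Its derivative in $h$ is $O(\sum_{k<l}|\dot\rho(i_k-i_l)|)$.

Averaging over the indices, we find that the matrix with entries $\partial_\mu^{2l}E_{h,\mu}U_{j,1}|_0$ converges to the matrix with entries $\partial_\mu^{2l}\{2\Phi(\mu)-1\}^{2j}|_0$. The latter is triangular with nonzero diagonal. The $h$-derivative of the former is $O(m^{\beta-1}\log m)$.

In $E_{h,\mu}F_1$, the term $\{2\Phi(\mu)-1\}^2$ has coefficient $\kappa^2(m\sum a_k-a_0)=-\kappa^2a_0$. The correlations contribute $O(\kappa^2m^\beta)=O(1)$ to each $\mu$-derivative, and $O(\log m)$ to its $h$-derivative. Hence (4) has a unique solution for large $n$, and
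$$
\theta_j(h)=O(1),\qquad\theta_j'(h)=O(\log m).\tag{14}
$$
The same estimates and Lemma 4(i), together with $\kappa^2m\asymp m^{1-\beta}$, give
$$
(E_hU_{j,1}^2)^{1/2}=O(m^{\beta-1}),\qquad\partial_hE_hU_{j,1}=O(m^{\beta-1}\log m).\tag{15}
$$

*Step 4: the variance.* Put $R_T=F_T-\sum_j\theta_j(H)U_{j,T}$, so that $\Psi_n(H)$ is the centered average of the $R_T$. The conditional mean $E(R_T\mid X)$ is a bounded even function of a window of length $(k_0+1)m$.

By symmetry and (4), this function satisfies the hypothesis of Lemma 3(ii) with $p=2\nu$. Since $\operatorname{Var}R_T=O(1)$,
$$
|\operatorname{Cov}(R_1,R_{1+k})|\le C(1+k)^{\beta-2},
$$
which is summable uniformly in $n$.

By Lemma 4(iii), (14) and (15), each covariance converges to the corresponding covariance of $\{F_T\}$ computed for the Gaussian series with spectral density $g=1+w'f^\circ_{H_\infty}$. For that series, $\{F_T\}$ has spectral density
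$$
\omega\mapsto2\int\Big|\tfrac12\sum_ka_k\big(e^{ik\lambda}+e^{ik(\omega-\lambda)}\big)\Big|^2g(\lambda)g(\omega-\lambda).
$$
As $\sum a_k=0$, the squared factor is $O(\lambda^2+(\omega-\lambda)^2)$. The integrands are thus uniformly integrable as $\omega\to0$, and this density is continuous at 0. Its value there is the sum of the covariances. Dominated convergence now gives
$$
N\operatorname{Var}\Psi_n(H)\to2\int\hat a^2g^2.\tag{16}
$$

*Step 5: the zero of $\Psi_n$.* Put $\chi=\int\hat af^\circ_{H_\infty}=\sum a_k\rho^\circ_{H_\infty}(k)>0$. Differentiate (5) and use Lemma 4(ii), (14) and (15). Uniformly in $h$,
$$
\Psi_n'(h)=-2w(h)\{\chi+o_P(1)\}\log m.
$$
The point $H$ lies at distance at least $\Delta\asymp1/\log m$ from the ends of the search interval, and $\Psi_n(H)=O_P(N^{-1/2})$. So, with probability tending to one, $\Psi_n$ has exactly one zero in the interval, and $(\hat H-H)\log m=o_P(1)$. Consequently
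$$
\hat H-H=\frac{\Psi_n(H)}{2w'\chi\log m}\,(1+o_P(1)).
$$
Now $m\lambda_*=\{c_Hw(H)\}^{1/\beta}$ and $\log^2\lambda_*\sim\log^2m$. By (16),
$$
nJ_H\,E\Big\{\frac{\Psi_n(H)}{2w'\chi\log m}\Big\}^2\to e(H_\infty,w',a)\le1+\eta .
$$
The factor $1+o_P(1)$ changes the truncated risk by $o(1)$. This proves (b). ∎

### A.4. Proof of Theorem 3

The upper bounds follow from Theorem 2, since $\eta$ is arbitrary.

For the lower bounds, fix an interior point $H_0$ of $\mathcal H$ and $t>0$. Put $r_n=(nJ_{H_0})^{-1/2}$, and consider the interval $|H-H_0|\le tr_n$. On it $J_H/J_{H_0}\to1$ uniformly. This is immediate in case (a). In case (b) it holds because $r_n\log(1/\alpha)\to0$ by (2).

Projecting an estimator onto this interval does not increase its loss there. After projection, $nJ_H(\hat H-H)^2\le5t^2$ for large $n$, so truncation at $\tau=5t^2$ has no effect.

Put the squared cosine prior on the interval. Its Fisher information is $\pi^2/(tr_n)^2$. The van Trees inequality (see Gill and Levit [8]) bounds the Bayes quadratic risk of every estimator from below by
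$$
\Big\{\sup_{|H-H_0|\le tr_n}\mathcal I_n(H)+\frac{\pi^2}{(tr_n)^2}\Big\}^{-1}.
$$
By Theorem 1,
$$\liminf_{n\to\infty}\mathcal R_n(5t^2)\ge\frac{1}{C_0+\pi^2/t^2},$$
where $C_0$ is a finite constant in case (a) and $C_0=1$ in case (b). Letting $t\to\infty$ completes the proof. ∎
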